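\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vv}{\mathbf{v}}
\newcommand{\SW}{\mathrm{SW}}

\title{\bf Jump Stability in Modified Schelling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a jump Schelling game, agents of $k$ types occupy nodes of a graph and move to empty nodes
in order to increase the fraction of friends around them. We consider the two variants in which
an agent counts herself in this fraction: modified games and games with enemy aversion.
For both, it has been open whether an equilibrium always exists when all agents are strategic.
We show that the answer is negative and that deciding existence is NP-complete.
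For modified games this holds for every $k\ge2$. For two types it holds for an entire family
of utility functions that contains both variants, even when just one node is empty.
We also prove that, with equally many agents of each type, the price of stability is $\Theta(k)$
in modified games, and tends to $k$ in classical games as the number of agents grows.
\end{abstract}

\section{Introduction}
People often choose where to live by looking at who their neighbors would be.
\citet{S69,S71} showed with a simple model that such choices can segregate a city even if
no individual wishes for this. In his model, agents of two types live on a line or a grid, and those
who see too few neighbors of their own type move elsewhere.

\citet{CLM18} and \citet{EGISV19} turned this process into a strategic game on a graph.
In the version of Elkind {\em et al.}, which we call {\em classical}, an agent who is adjacent to $f$ friends
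(agents of her type) and $e$ enemies (agents of other types) has utility $f/(f+e)$,
and she may jump to any empty node. Their model also allows {\em stubborn} agents, who never move.
Classical games may have no equilibrium even without stubborn agents \citep{EGISV19},
and deciding whether they have one is NP-hard \citep{KBFN24}.

The classical utility has two shortcomings, and each has led to a variant in which the agent counts herself.
First, it makes an agent indifferent between being alone and being surrounded by enemies.
\citet[Section~6.2 of the full version]{EGISV19} therefore proposed games with {\em enemy aversion},
where the utility is $(f+1)/(f+e+1)$. They observed that equilibria can fail to exist in the presence of
stubborn agents, and asked whether they always exist otherwise.
Second, in the absence of enemies, one friend is as good as a hundred.
\citet{KKV21} therefore introduced {\em modified} Schelling games, where the utility is $f/(f+e+1)$.
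They proved that equilibria exist when there is a single type, and determined the price of anarchy.
They singled out the existence of equilibria for $k\ge2$ types as their main open question,
and pointed to the price of stability as a central challenge for Schelling games in general.

The known counterexample for classical games relies on the fact that an empty leaf next to a friend offers
the maximum utility, while an isolated agent has the minimum utility.
The first property fails in modified games, and the second fails under enemy aversion.

\subsection{Our Contribution}
We answer both existence questions. In all our results, every agent is strategic and the graph is connected.

For every $k\ge2$, we give a modified game with three agents per type that has no equilibrium
(Theorem~\ref{thm:none}), and we show that deciding whether a modified game with $k$ types has an equilibrium
is NP-complete, even on split graphs (Theorem~\ref{thm:split}).
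We then consider the utility $(f+\alpha)/(f+e+\alpha+\beta)$ for arbitrary rationals $\alpha,\beta\ge0$;
this family includes all three models above. For each of its members,
equilibria may fail to exist and deciding existence is NP-complete, already with two types and one empty node
(Theorem~\ref{thm:general}). The proof replaces stubborn agents by a divisibility argument that forces
large near-cliques to be monochromatic.

Next, we use unstable structures to destroy all equilibria of high welfare.
Consider games with the same number of agents of each type. Their price of anarchy is $2k$ in the modified
model \citep{KKV21} and $k+o(1)$ in the classical model \citep{EGISV19}.
For two types, the price of stability was known to be at least $4/3$ in the modified model \citep{KKV21}
and to approach $2$ in the classical model \citep{KKV23}. To the best of our knowledge, no lower bound
that grows with $k$ was known in either model. We prove a lower bound of $k/6$ for modified games
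(Theorem~\ref{thm:pos-modified}), which is tight up to a constant factor, and a lower bound of $k-o(1)$
for classical games (Theorem~\ref{thm:pos-classical}), which is asymptotically tight for every $k$.

\subsection{Further Related Work}
\citet{E19} study the convergence of improving moves in Schelling games with tolerance thresholds.
\citet{FLMS23} show non-existence of equilibria in jump games where agents count themselves but have
single-peaked utilities, so that additional friends can be harmful; our utilities are monotone.
Modified games are the analogue of fractional hedonic games \citep{ABBHOP19} for overlapping neighborhoods.
When agents instead choose among shared resources and maximize the fraction of their own type there,
\citet{A26} recently proved that equilibria always exist.

Some ingredients of our proofs have appeared before. Reductions from {\sc Clique} in which the absence of a
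clique forces the agents into a structure with no equilibrium were given, using stubborn agents,
by \citet{EGISV19} for jump games and by \citet{AEGV20} for swap games.
The gadget in Theorem~\ref{thm:general} exploits the difference between jumping to an adjacent and to a
non-adjacent node, as does a three-node gadget of \citet{EGISV19}.
Stars were used to obtain equilibria of low welfare by \citet{EGISV19} and \citet{KKV21}.

\section{Preliminaries}
A {\em game} consists of $n$ agents, partitioned into $k\ge2$ {\em types}, and a finite connected simple graph
with more than $n$ nodes, the {\em topology}. Two agents are {\em friends} if they have the same type and
{\em enemies} otherwise. The game is {\em balanced} if all types have the same size.
An {\em assignment} $\vv$ places the agents on distinct nodes; the remaining nodes are {\em empty}.

Let $\alpha,\beta\ge0$. In an {\em $(\alpha,\beta)$-game}, an agent who is adjacent to $f$ friends and $e$
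enemies has utility
$$
u(f,e)=\frac{f+\alpha}{f+e+\alpha+\beta},
$$
where $0/0=0$. Classical games, modified games and games with enemy aversion correspond to
$(\alpha,\beta)=(0,0)$, $(0,1)$ and $(1,0)$, respectively.
The utility is non-decreasing in $f$ and non-increasing in $e$. Whenever both denominators are positive,
\begin{equation}\label{eq:compare}
u(f',e')>u(f,e)\quad\Longleftrightarrow\quad (f'+\alpha)(e+\beta)>(f+\alpha)(e'+\beta).
\end{equation}
In particular, gaining friends while losing enemies is a strict improvement.
In a modified game, maximizing utility is the same as maximizing $f/(e+1)$, which we call the {\em ratio}
of the agent.

An assignment is an {\em equilibrium} if no agent can strictly increase her utility by jumping to an empty node,
leaving her old node empty. This can be checked in polynomial time, so all existence problems below are in NP.
The {\em social welfare} $\SW(\vv)$ is the sum of the utilities. For a game that has an equilibrium,
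the {\em price of anarchy} is the maximum social welfare divided by the welfare of the worst equilibrium,
and the {\em price of stability} is the maximum social welfare divided by the welfare of the best equilibrium.
For a class of games, we take the supremum over the members that have an equilibrium.

A topology is {\em split} if its nodes are partitioned into a clique of {\em hubs} and an independent set of
{\em outer nodes}. A {\em leaf} is an outer node of degree one. Given an assignment, a type is {\em active}
if it occupies some hub, and {\em passive} otherwise. A hub is {\em spare} if it is empty and so are all its
outer neighbors. If some $n+1$ hubs have pairwise disjoint sets of outer neighbors,
then every assignment has a spare hub.

\section{Existence of Equilibria}
We start with modified games. The following observation will be used several times.

\begin{lemma}\label{lem:basic}
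Consider an equilibrium of a classical or modified game on a split topology with more than $n$ hubs,
and let $T$ be a type with at least two agents.
\begin{itemize}
\item[(i)] If $T$ is active, then every agent of $T$ on an outer node is adjacent to a hub occupied by $T$.
\item[(ii)] If $T$ is passive, then its agents have utility $0$, and every node adjacent to them is occupied.
\end{itemize}
\end{lemma}

\begin{proof}
An agent violating (i) has utility $0$, and obtains positive utility by jumping to an empty hub.
If $T$ is passive, then its agents occupy an independent set, so they have utility $0$.
If one of them had an empty neighboring node, then any of her friends would gain by jumping there.
\end{proof}

Let $G_n$ be the split topology with $n+1$ hubs in which each hub has one leaf and there are no other outer nodes.
Let $G_n^+$ be obtained from $G_n$ by adding one more hub $g$, which has $n$ leaves;
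this topology will be needed in Section~\ref{sec:welfare}.
Agents who lack a majority among the hubs need to pair up on a hub and its leaf,
and the next lemma shows that parity prevents this.

\begin{lemma}\label{lem:majority}
Consider an equilibrium of a modified game with $n$ agents on $G_n$ or $G_n^+$.
Let $T$ be an active type of odd size at least $3$ that does not occupy $g$.
Then $T$ holds more than half of the occupied hubs.
\end{lemma}

\begin{proof}
Suppose that $T$ occupies $x$ hubs and the other types occupy $y$ hubs.
By Lemma~\ref{lem:basic}(i), the remaining agents of $T$ are on the leaves of these $x$ hubs.
Hence $x\ge2$ and, since $|T|$ is odd, some agent $i\in T$ is on a hub whose leaf is not occupied by $T$.
If this leaf held an enemy, then $i$ could jump to a spare hub, keeping her $x-1\ge1$ friends and
losing an enemy. So the leaf is empty.

Let $j\ne i$ be another agent of $T$ on a hub. Her ratio is at most $x/(y+1)$, and she would get ratio $1$
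at the leaf next to $i$. Therefore $x\ge y+1$.
\end{proof}

\begin{theorem}\label{thm:none}
For every $k\ge2$ and every odd $s\ge3$, there is a modified game with $k$ types and $s$ agents per type
that has no equilibrium.
\end{theorem}

\begin{proof}
Let $n=ks$, take the topology $G_n$, and suppose that there is an equilibrium.
By Lemma~\ref{lem:majority}, at most one type is active, so some type is passive.
Its agents are on $s$ leaves. By Lemma~\ref{lem:basic}(ii), the $s$ corresponding hubs are occupied,
necessarily by the unique active type. An agent on one of these hubs has at least two friends on hubs
and an enemy on her leaf. She gains by jumping to a spare hub, a contradiction.
\end{proof}

If hubs are allowed to share outer nodes, then the parity obstruction turns into a counting condition
that can encode a hard problem.

\begin{theorem}\label{thm:split}
For every $k\ge2$, deciding whether a modified game with $k$ types has an equilibrium is NP-complete,
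even if the topology is split and every type has at least two agents.
\end{theorem}

\begin{proof}
We reduce from {\sc Clique}, which asks whether a graph $H=(X,Y)$ has $\lambda$ pairwise adjacent vertices.
We may assume that $\lambda\ge2k$ and $\binom\lambda2\le|Y|$. Set
$$
\mu=2k,\qquad q=\mu(|Y|+1),\qquad r=(q+1)\lambda-\mu\binom\lambda2,\qquad
\nu=r+2(k-2),\qquad M=q(\nu+1)+2,
$$
and note that $r>(q+1)(\lambda-1)$. The game is as follows.
\begin{itemize}
\item There are $r$ red agents, $b=(q+1)M$ blue agents, and $k-2$ {\em small} types with two agents each.
Thus $\nu$ agents are not blue, and $n=\nu+b$.
\item The hubs are the vertices in $X$ and $n+1$ further {\em plain} hubs.
For each edge of $H$ there are $\mu$ outer nodes, adjacent to exactly its two endpoints.
Finally, we attach leaves so that every hub has exactly $q$ outer neighbors.
\end{itemize}
If a set $A$ of hubs spans $e(A)$ edges of $H$, then it has exactly $q|A|-\mu e(A)$ outer neighbors.

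Suppose that $A$ is a clique of size $\lambda$ in $H$. Put the red agents on $A$ and all its outer neighbors;
these are exactly $r$ nodes. Put the blue agents on plain hubs, and put each small type on a plain hub and
one of its leaves. Then an empty outer node has at most one occupied neighbor, which is not red,
so it offers ratio at most $1$. An empty hub offers a non-blue agent ratio at most $\nu/(b+1)<1$.
We check that nobody wants to jump.
\begin{itemize}
\item An agent on an outer node is not blue and has ratio at least $1$.
\item A blue agent has ratio $(b-1)/(\lambda+k-1)\ge1$. At an empty hub she would have the same friends
and at least as many enemies.
\item A red agent on a hub has $\lambda-1+q$ friends. At an empty hub she would have at most as many friends
and at least as many enemies, and at an empty outer node she would have no friends.
\item An agent of a small type on a hub loses her only friend by any jump.
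\end{itemize}
Hence this assignment is an equilibrium.

Conversely, consider any equilibrium. If blue were passive, then by Lemma~\ref{lem:basic}(ii)
every blue agent would be adjacent to a hub with a non-blue agent, which is impossible since $b>q\nu$.
So blue is active, and by Lemma~\ref{lem:basic}(i) it occupies $y\ge b/(q+1)=M$ hubs.
Let $z\le\nu$ be the number of hubs occupied by the other types.

We claim that no edge between a hub and an outer node joins a blue agent to a non-blue agent.
If the blue agent is on the outer node, then her ratio is at most $1/2$, while a spare hub offers $y/(z+1)>1$.
If she is on the hub, then her ratio is at most $(y-1+q)/(z+2)$, while a spare hub offers $(y-1)/(z+1)$;
the latter is larger because $y-1>q(z+1)$. This proves the claim.

If red were passive, then by the claim and Lemma~\ref{lem:basic}(ii) every red agent would be adjacent to a hub
occupied by a small type. This is impossible since $r>2(k-2)q$.
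So red is active. Let $A$ be the set of its hubs. By Lemma~\ref{lem:basic}(i), all red agents are on $A$
and its outer neighbors, and thus $|A|\ge r/(q+1)>2$.

Every outer neighbor of $A$ is occupied. Indeed, if an outer neighbor of $a\in A$ were empty,
then a red agent on $A\setminus\{a\}$ would get ratio at least $1/2$ there, whereas her current ratio
is at most $r/(M+1)<1/2$. By the claim, none of these nodes holds a blue agent.
Let $j\le2(k-2)<\mu$ be the number of them that hold agents of small types.
Then $r=(q+1)|A|-\mu e(A)-j$, that is,
$$
(q+1)(|A|-\lambda)=\mu\left(e(A)-\binom\lambda2\right)+j .
$$
The right-hand side has absolute value at most $\mu|Y|+j<q+1$, so both sides are $0$.
It follows that $|A|=\lambda$, $j=0$ and $e(A)=\binom\lambda2$. Hence $A$ is a clique of size $\lambda$ in $H$.
\end{proof}

These arguments use that an agent without friends has the lowest possible utility, which is false if $\alpha>0$.
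Our next construction is different: all nodes have nearly the same large degree, and only one node is empty.
The case $(\alpha,\beta)=(1,0)$ answers the question on enemy aversion.

\begin{theorem}\label{thm:general}
For all rationals $\alpha,\beta\ge0$, there is an $(\alpha,\beta)$-game with two types and exactly one empty node
that has no equilibrium. Moreover, deciding whether such a game has an equilibrium is NP-complete.
\end{theorem}

\begin{proof}
Call a set of vertices of a digraph {\em closed} if no arc leaves it. An instance of {\sc Closed Set}
is a weakly connected loopless digraph on $\{1,\dots,p\}$ together with an integer $t$, where $0<t<p$.
The question is whether there is a closed set of size exactly $t$.

This problem is NP-hard, by the standard reduction for partially ordered knapsack (see \citealp{GJ79}),
which we recall. Take an instance of {\sc Clique} with $H=(X,Y)$ connected, $2\le\lambda<|X|$ and
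$\binom\lambda2\le|Y|$. Replace each vertex of $H$ by a directed cycle of length $W=|Y|+1$.
For each edge of $H$, add a vertex with an arc to the cycle of each of its endpoints.
Let $t=\lambda W+\binom\lambda2$. A closed set consists of whole cycles and fewer than $W$ edge vertices.
So it has size $t$ if and only if it consists of $\lambda$ cycles and $\binom\lambda2$ edge vertices,
and such a closed set exists if and only if $H$ has a clique of size $\lambda$.

Given an instance of {\sc Closed Set} with $a$ arcs, we construct a game that has an equilibrium if and only if
the instance is a yes-instance. This proves both statements; for the first one,
take a directed cycle of length two and $t=1$.

\medskip\noindent
{\bf Parameters.}
Let $\gamma=\alpha+\beta$ and $K=\lceil100a(\gamma+1)\rceil$.
Choose $h\in\{K,K+1\}$ so that $w=h+\beta$ is not an even integer.
Since $w/2$ is not an integer, we can then choose $d\in\{K,K+1\}$ so that $dw/2-\alpha$ is not an integer. Set
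$$
m=\lfloor dw/2-\alpha\rfloor+3,\qquad F=m-2+\alpha,\qquad \sigma=a(d+4h).
$$
Then $F-1<dw/2<F$, and these two inequalities are equivalent to
\begin{equation}\label{eq:cycle}
\frac{F-d-1}{w-2}<\frac{F-1}{w}\qquad\text{and}\qquad\frac{F}{w}<\frac{F-d}{w-2}.
\end{equation}
Also, since $K\ge100(\gamma+1)$,
\begin{equation}\label{eq:large}
8(\gamma+1)\sigma\le40a(\gamma+1)(K+1)\le\tfrac25K(K+1)\le\tfrac12K^2-\gamma\le m.
\end{equation}

\medskip\noindent
{\bf The game.}
There are $tm-1$ red agents and $(p-t)m$ blue agents. The topology has $pm$ nodes,
partitioned into {\em blocks} $Q_1,\dots,Q_p$ of size $m$. We first make each block a clique.
Then, for each arc $(i,j)$, we do the following, always selecting nodes that have not been selected before.
\begin{itemize}
\item In $Q_i$, select four {\em gadget nodes} $x_1,x_2,y_1,y_2$ and a set $D$ of $d$ further nodes.
Delete the edges $x_1y_2$ and $x_2y_1$, as well as all edges between $\{y_1,y_2\}$ and $D$.
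\item In $Q_j$, select $4h-4$ {\em ports}. Join each of them to exactly one of the four gadget nodes,
so that $x_1$ and $x_2$ get $h$ ports each, while $y_1$ and $y_2$ get $h-2$ ports each.
\end{itemize}
In total we select $\sigma<m$ nodes, and we call all other nodes {\em ordinary}.
An ordinary node is adjacent to exactly the other nodes of its block, and the degree of every node differs from
$m-1$ by at most $\sigma$. The topology is connected and can be built in polynomial time.

\medskip\noindent
{\bf From a closed set to an equilibrium.}
Given a closed set of size $t$, color its blocks red and the other blocks blue.
By weak connectivity, some arc joins a red block and a blue block, and it must point to the red one.
Leave one port $v$ of this arc empty, and fill all other nodes according to the colors of their blocks.
Node $v$ has $m-1$ red neighbors and one blue neighbor.
\begin{itemize}
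\item A blue agent has at least $m-\sigma-1$ friends and at most $\sigma$ enemies,
so she does not gain by jumping to $v$.
\item Since the set is closed, a red agent who is adjacent to an enemy is on a port.
Both before and after a jump to $v$, she has $(f,e)=(m-2,1)$ if she is in the block of $v$,
and $(f,e)=(m-1,1)$ otherwise.
\item Any other red agent has $f\ge m-\sigma-1$ friends and no enemies. At $v$ she would have
$f'\le m-1$ friends and one enemy. By \eqref{eq:large}, $\beta(f'-f)\le\beta\sigma\le f$.
Hence $(f'+\alpha)\beta\le(f+\alpha)(1+\beta)$, and by \eqref{eq:compare} she does not gain.
\end{itemize}
So this assignment is an equilibrium.

\medskip\noindent
{\bf From an equilibrium to a closed set.}
Fix an equilibrium. Let $v$ be the empty node, and let $Q$ be its block.

\begin{lemma}\label{lem:blocks}
Every block contains agents of one color only, and the agents in $Q$ are red.
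\end{lemma}

\begin{proof}
Suppose that a red agent and a blue agent are on ordinary nodes of the same block, different from $Q$.
The sum of their utilities is
$$
\frac{m-2+2\alpha}{m-1+\gamma}=1-\frac{1+\beta-\alpha}{m-1+\gamma}.
$$
Neither of them is adjacent to $v$. So, if $\delta$ is the degree of $v$, then the utilities that they
would get by jumping to $v$ add up to
$$
\frac{\delta+2\alpha}{\delta+\gamma}=1-\frac{\beta-\alpha}{\delta+\gamma}.
$$
The second sum minus the first equals
$$
\frac{1}{m-1+\gamma}\left(1-\frac{(\beta-\alpha)(m-1-\delta)}{\delta+\gamma}\right).
$$
This is positive, since $|(\beta-\alpha)(m-1-\delta)|\le\gamma\sigma\le m/8$ and $\delta\ge m/2$
by \eqref{eq:large}. Thus one of the two agents wants to jump, a contradiction.

Consequently, in each block other than $Q$, all agents on ordinary nodes have the same color.
Call an agent of the opposite color in such a block a {\em stray}.
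Let $c_r$ and $c_b$ be the total numbers of red and blue strays, so that $c_r+c_b\le\sigma$.
Let $b_0\le m-1$ be the number of blue agents in $Q$. As the number of blue agents is a multiple of $m$,
\begin{equation}\label{eq:mod}
b_0\equiv c_r-c_b\pmod m .
\end{equation}
Hence $b_0\le\sigma$ or $b_0\ge m-\sigma$. We call red {\em dominant} in the first case,
and blue dominant in the second. In both cases, at most $\sigma$ agents in $Q$ are not of the dominant color.

There is no stray of the dominant color. Indeed, such an agent would have at most $\sigma$ friends and at least
$m-\sigma$ enemies. At $v$ she would have at least $m-2\sigma-1$ friends and at most $2\sigma$ enemies,
which is a strict improvement because $m\ge8\sigma$.

If blue is dominant, then $c_b=0$ and \eqref{eq:mod} gives $b_0=c_r\le\sigma$, a contradiction.
So red is dominant and $c_r=0$. Now \eqref{eq:mod} says that $m$ divides $b_0+c_b\le2\sigma$,
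and therefore $b_0=c_b=0$.
\end{proof}

By the lemma, exactly $t$ blocks are red. Call an arc {\em violated} if it leads from a red block to a blue block.
It remains to show that there is no violated arc. Suppose that there is one, and consider the position of $v$.
\begin{itemize}
\item Node $v$ is $x_1$ or $x_2$ in the gadget of some violated arc, say $v=x_1$.
The agent on $y_1$ is adjacent to $v$ and has $(f,e)=(m-3-d,h-2)$. After jumping to $v$ she has $(m-3,h)$.
She gains by \eqref{eq:compare} and the first inequality in \eqref{eq:cycle}.
\item Node $v$ is $y_1$ or $y_2$ in the gadget of some violated arc, say $v=y_1$.
The agent on $x_2$ is not adjacent to $v$ and has $(f,e)=(m-2,h)$. After jumping to $v$ she has $(m-2-d,h-2)$.
She gains by \eqref{eq:compare} and the second inequality in \eqref{eq:cycle}.
\item Node $v$ is not a gadget node of any violated arc. Since $Q$ is red, $v$ has at most one blue neighbor.
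The agent on the node $x_1$ of a violated arc has at most $m-2$ friends and exactly $h$ enemies.
At $v$ she would have at least $m-\sigma-1\ge m/2$ friends and at most one enemy.
As $h+\beta\ge2(1+\beta)$, we have $(m/2+\alpha)(h+\beta)>(m-2+\alpha)(1+\beta)$,
so she gains by \eqref{eq:compare}.
\end{itemize}
Each case contradicts the equilibrium condition. Hence the red blocks form a closed set of size $t$.
\end{proof}

\section{Social Welfare}\label{sec:welfare}
We now bound the price of stability of balanced games. Both of our constructions add a large star to a topology
in which several types cannot coexist. The star guarantees that an equilibrium exists,
but it is useful to only one type.

\begin{lemma}\label{lem:star}
A classical or modified game with $n$ agents on a split topology has an equilibrium
if some hub $g$ has $n$ leaves.
\end{lemma}

\begin{proof}
Place one agent on $g$ and all others on leaves of $g$. No empty node is adjacent to an occupied node other than $g$.
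Hence the agent on $g$ has no neighbors after any jump. Every other agent has, after any jump,
either no neighbor or the same single neighbor as before. So nobody gains.
\end{proof}

We first consider modified games.

\begin{theorem}\label{thm:pos-modified}
For every $k\ge2$, the price of stability of balanced modified games with $k$ types
is between $k/6$ and $2k$.
\end{theorem}

\begin{proof}
The upper bound holds because the price of anarchy of these games is $2k$ \citep{KKV21}.

For the lower bound, let $s\ge3$ be odd, let $n=ks$, and consider the game on $G_n^+$ with $s$ agents per type.
It has an equilibrium by Lemma~\ref{lem:star}. We can place $s-1$ agents of each type in pairs,
each pair on a hub and its leaf. The agents on these leaves have utility $1/2$,
so the maximum social welfare is at least $k(s-1)/4$.

Now let $\vv$ be any equilibrium. Passive types contribute nothing to $\SW(\vv)$.
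By Lemma~\ref{lem:majority}, there is at most one active type that does not occupy $g$.
If at most one type is active, then $\SW(\vv)\le s$.
Otherwise there are exactly two active types: a type $T$ with $x$ hubs, and a type $T'$ with $x'<x$ hubs,
one of which is $g$. An agent of $T'$ on a hub other than $g$ has at most $x'$ friends and at least $x$ enemies,
so her utility is below $1/2$. An agent on a leaf has utility at most $1/2$. Hence, in all cases,
$$
\SW(\vv)\le s+1+\frac{s-1}{2}=\frac{3s+1}{2}.
$$
The price of stability is therefore at least $k(s-1)/(6s+2)$, which tends to $k/6$ as $s$ grows.
\end{proof}

For classical games we can determine the constant. For this we need two additional properties:
almost all agents must be on outer nodes in a good assignment, and only one type may be active in equilibrium.
We obtain both from a graph of large girth. For $k=2$, the limit in the next theorem is due to \citet{KKV23}.

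\begin{theorem}\label{thm:pos-classical}
For every $k\ge2$ and $s\ge4k+3$, the price of stability of classical games with $k$ types and $s$ agents per type
is between $k\cdot\frac{s-2}{s}$ and $k\cdot\frac{s}{s-1}$. In particular, it tends to $k$ as $s$ grows.
\end{theorem}

\begin{proof}
\citet{EGISV19} proved that every equilibrium of such a game has social welfare at least $s-1$.
This gives the upper bound.

For the lower bound, let $n=ks$ and $q=s-2$. We use a finite bipartite graph $B$ with sides $C$ and $L$,
in which every node of $C$ has degree $q$, every node of $L$ has degree greater than $n$,
and every cycle has length greater than $2n$. To obtain it, recall that finite regular graphs of every degree
and arbitrarily large girth exist \citep{ES63}. Take a $q(n+1)$-regular graph of girth greater than $2n$,
pass to its bipartite double cover, and split each node on one side into $n+1$ nodes of degree $q$.
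Neither operation decreases the girth.

The topology is obtained from $B$ by adding a node $g$ with $n$ leaves and turning $C\cup\{g\}$ into a clique.
It is split, its hubs are $C\cup\{g\}$, and $|C|>n$. By Lemma~\ref{lem:star}, the game has an equilibrium.
Given an assignment, call a node of $L$ {\em private} if exactly one of its neighbors is occupied,
and {\em shared} if at least two are.

First, put two agents of each type on hubs in $C$. Two hubs have at most one common neighbor in $L$,
so each occupied hub has at least $q-(2k-1)=s-2k-1$ private neighbors. Since $2(s-2k-1)\ge s-2$,
the remaining $s-2$ agents of each type fit on private neighbors of its two hubs, where they have utility $1$.
Hence the maximum social welfare is at least $k(s-2)$.

It remains to show that in every equilibrium at most one type is active, since then its welfare is at most $s$.
Suppose that at least two types are active. Then every agent on a hub has an enemy neighbor,
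so her utility is less than $1$. We make two observations.
\begin{itemize}
\item[(a)] If a type occupies $g$, then it occupies no hub in $C$. Otherwise, its agent in $C$ could jump to an
empty leaf of $g$ and get utility $1$.
\item[(b)] Every agent on $L$ is adjacent to a friend. Indeed, her node has more than $n$ neighbors,
so one of them is empty. By Lemma~\ref{lem:basic}(ii) her type is active, and Lemma~\ref{lem:basic}(i) applies.
\end{itemize}
Let $T$ be a type that occupies the largest number $x\ge1$ of hubs in $C$, and let $y\le kx$ be the total number
of occupied hubs in $C$. By (a), $T$ does not occupy $g$. Lemma~\ref{lem:basic}(i) now gives
$s\le x(q+1)=x(s-1)$, so $x\ge2$.

Let $\ell$ be the number of shared nodes, and let $z$ be the number of edges between shared nodes and occupied hubs.
These edges form a forest, because a cycle among them would be a cycle of $B$ of length at most $2y\le2n$.
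Thus $2\ell\le z\le y+\ell$, which gives $z\le2y\le2kx$.
It follows that the hubs of $T$ have at least $x(q-2k)$ private neighbors in total.

All these private neighbors are occupied by $T$. An agent of another type cannot be there by (b).
If a private neighbor of one hub of $T$ were empty, then the agent on another hub of $T$
could jump there and get utility $1$. Counting the agents of $T$, we obtain
$$
s\ge x+x(q-2k)\ge2(s-2k-1).
$$
So $s\le4k+2$, contrary to our assumption.
\end{proof}

\section{Conclusions and Open Problems}
We have shown that counting oneself in one's neighborhood does not restore the existence of equilibria
in jump Schelling games. Neither modified games nor games with enemy aversion need to have an equilibrium,
and in both models the existence problem is NP-complete without stubborn agents.
In balanced classical and modified games, even the best equilibrium can lose a factor of order $k$ in social welfare.

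Several questions remain. For $\alpha>0$, our results are for two types; the proof of Lemma~\ref{lem:blocks}
uses this restriction, and we do not know how to extend it to a prescribed number $k\ge3$ of types.
For balanced modified games we have determined the order of the price of stability, but not the constant.
It would also be interesting to find out whether the price of stability is bounded for a fixed number of types
of arbitrary sizes, and whether our negative results persist on trees or on graphs of bounded degree.

\end{document}
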